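# A short proof of the Agranovsky–Quinto theorem on stationary sets of waves from finitely many point sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky and Quinto described the set of points at which a wave in $\mathbb R^n$ with finitely supported initial velocity vanishes for all time. Up to a set of codimension two, it is a harmonic cone, made of a Coxeter system of hyperplanes and a cone whose edge is spanned by the sources. Their proof uses analytic microlocal analysis. We prove the whole theorem by evaluating the initial datum on one explicit polynomial and factoring the result. The proof also locates a vertex of the cone and bounds its degree.

## 1. The theorem

Let $n\ge2$, and let $f$ be a real or complex distribution on $\mathbb R^n$ with finite support. For a radial function $\varphi\in C_c^\infty(\mathbb R^n)$, let $u_\varphi$ be the smooth solution of
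$$u_{tt}=\Delta u,\qquad u(\cdot,0)=0,\qquad u_t(\cdot,0)=f*\varphi .$$
As in [AQ99], the *stationary set* of $f$ is
$$S(f)=\{x\in\mathbb R^n:\ u_\varphi(x,t)=0\text{ for all }t>0\text{ and all such }\varphi\}.$$

Write $N(q)$ for the zero set in $\mathbb R^n$ of a polynomial $q$. We use the following terms from [AQ99].

- A *harmonic cone* is a set $N(q)$, where $q$ is a real homogeneous polynomial that divides a nonzero harmonic polynomial.
- A *Coxeter system* is a finite union of hyperplanes that is invariant under the reflection in each of them.
- A cone is *$k$-flat with edge $L$*, where $L$ is a $k$-plane, if it is a union of $(k+1)$-planes containing $L$. For $k=n-1$, the hyperplane $L$ itself is admitted as a degenerate case.

**Theorem** (Agranovsky–Quinto). *Let $f\neq0$ have finite support $A$. Let $L$ be the affine span of $A$, and let $k=\dim L$. Translate so that the centroid $|A|^{-1}\sum_{a\in A}a$ is the origin.*

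**(a)** *$S(f)$ is a real algebraic set contained in the zero set of a nonzero harmonic polynomial.*

**(b)** *$S(f)=S_0\cup V$, where $V$ is an algebraic set of codimension greater than $1$, and $S_0$ is either empty or a harmonic cone of dimension $n-1$.*

**(c)** *$S_0=\Sigma\cup K$, where either part may be empty, and:*

- *$\Sigma$ is a Coxeter system, none of whose hyperplanes contains $A$;*
- *if $K\ne\emptyset$, then $k<n$ and $K$ is a $k$-flat harmonic cone with edge $L$, so $K\supset A$;*
- *if $\Sigma$ and $K$ are both nonempty, then $\Sigma\cap K\neq\emptyset$;*
- *if $k=n-1$, then $K$ is empty or is the hyperplane $L$, and $\Sigma\cup K$ is a Coxeter system.*

**(d)** *The union $\widetilde\Sigma$ of all hyperplanes contained in $S_0$ is a Coxeter system. Let $W$ be the group generated by the reflections in these hyperplanes. Then $f\circ\sigma=-f$ for every reflection $\sigma\in W$, and the sets $S_0$, $V$, $S(f)$ and $A$ are $W$-invariant.*

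This is Theorem 1 of [AQ99], with its "suitable translation" made explicit. Section 5 explains two points in the wording of (c).

### Previous work

The theorem was announced, with an outline of the proof, in [AQ99], and proved in [AQ01]. As outlined there, the proof has three stages.

1. It establishes a mirror-point theorem for $\operatorname{supp}f$. This uses the microlocal properties of the spherical mean transform and the Hörmander–Kawai–Kashiwara theorem on analytic wave front sets.
2. It deduces that $S(f)$ is flat or conical near each regular point, and passes from these local statements to global ones.
3. It finds a common vertex, using results on Coxeter groups and Kakutani's theorem.

I know of no other proof of the full theorem.

For general compactly supported data, the planar case was settled in [AQ96], where the conical structure in higher dimensions was conjectured. Ambartsoumian and Kuchment [AK] obtained geometric restrictions on stationary sets from finite propagation speed, without microlocal analysis. Agranovsky [Ag] treated ruled surfaces in $\mathbb R^3$. See [KK, §4.1] for a survey. The general conjecture is not addressed here.

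### What is new

The new ingredient is Lemma 2. By a direct computation it exhibits, for each source $a$, a nonzero polynomial that vanishes on all of $S(f)$. This polynomial is a product of equations of perpendicular bisectors and a polynomial homogeneous about $a$. Unique factorization then gives Agranovsky and Quinto's alternative, "hyperplane or cone", globally and at once. This replaces stages 1 and 2. Stage 3 is replaced by the classical remark that every symmetry of a finite set fixes its centroid. The argument also yields degree bounds (Section 4) that are not stated in [AQ99].

The other ingredients are known, and we include their short proofs. The moment polynomials of Lemma 1, and the observation that the first nonzero one is harmonic, go back to Lin and Pinkus and to [AQ96]; see [KK, §4.1] for the history. Lemma 3 is the reflection principle of Courant and Hilbert [CH]. For a single source with homogeneous symbol, Lemma 2 is contained in [AQ99, Theorem 5].

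### Background used

We use existence and uniqueness for the wave equation with smooth data, Weierstrass approximation in $C^m$, and the following two textbook facts.

*Point-supported distributions* [Hö, Theorem 2.3.4]. We can write $f=\sum_{a\in A}f_a$, where
$$\langle f_a,\psi\rangle=\sum_{|\alpha|\le m_a}c_{a,\alpha}\,\partial^\alpha\psi(a),
\qquad
P_a(\xi):=\sum_{|\alpha|=m_a}c_{a,\alpha}\,\xi^\alpha\not\equiv0 .$$
Let $p_a$ be the real part of $P_a$ if that is nonzero, and the imaginary part otherwise. Then $p_a$ is a nonzero real homogeneous polynomial of degree $m_a$.

*Irreducible components* [BCR, §2.8]. A real algebraic set is the union of finitely many uniquely determined irreducible components. If $X\subset\mathbb R^n$ is irreducible of dimension $n-1$, its ideal in $\mathbb R[x_1,\dots,x_n]$ is a prime of height one, and hence principal. So $X=N(q)$, where $q$ is irreducible and divides every real polynomial vanishing on $X$. We call $q$ the *equation* of $X$.

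## 2. Three lemmas

Define the polynomials
$$M_j(x)=\langle f(y),\,|x-y|^{2j}\rangle,\qquad j=0,1,2,\dots$$

**Lemma 1.** $S(f)=\bigcap_{j\ge0}N(M_j)$.

*Proof.* We show that membership of $x$ in either side is equivalent to
$$(f*\psi)(x)=0\quad\text{for every radial }\psi\in C^\infty(\mathbb R^n).\tag{1}$$

If $x\in S(f)$, differentiating $u_\varphi(x,t)$ at $t=0$ gives (1) for compactly supported $\psi$. A radial cutoff gives it in general. Conversely, $u_\varphi(\cdot,t)=f*w(\cdot,t)$, where $w$ solves the wave equation with initial data $(0,\varphi)$. By uniqueness $w(\cdot,t)$ is radial, so (1) implies $x\in S(f)$.

Taking $\psi(y)=|y|^{2j}$ in (1) gives $M_j(x)=0$. Conversely, let $m=\max_a m_a$, and approximate a radial $\psi$ by polynomials in the $C^m$ norm on a large ball centered at $0$. Averaging over $O(n)$ makes the approximants radial, hence linear combinations of the $|y|^{2j}$. So the equations $M_j(x)=0$ imply (1). ∎

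**Lemma 2.** *For each $a\in A$, the nonzero real polynomial*
$$R_a(x)=p_a(x-a)\prod_{b\in A\setminus\{a\}}\bigl(|x-a|^2-|x-b|^2\bigr)$$
*vanishes on $S(f)$.*

The factor indexed by $b$ has degree one. Its zero set is the perpendicular bisector of $a$ and $b$.

*Proof.* Fix $x\in S(f)$. For $b\in A$ put $\rho_b(y)=|x-y|^2-|x-b|^2$, and let
$$\psi=\rho_a^{\,m_a}\prod_{b\ne a}\rho_b^{\,m_b+1}.$$
This is a polynomial in $|x-y|^2$, so $\langle f,\psi\rangle=0$ by Lemma 1.

For $b\ne a$, the function $\psi$ vanishes at $b$ to order at least $m_b+1$, because $\rho_b(b)=0$. Hence $\langle f_b,\psi\rangle=0$.

At $a$ we have $\rho_a(a+z)=-2(x-a)\cdot z+|z|^2$. Writing $m=m_a$, we get
$$\psi(a+z)=\bigl(-2(x-a)\cdot z\bigr)^{m}\prod_{b\ne a}\rho_b(a)^{m_b+1}+O(|z|^{m+1}).$$
Since $\partial_z^\alpha(\xi\cdot z)^m=m!\,\xi^\alpha$ for $|\alpha|=m$, it follows that
$$0=\langle f,\psi\rangle=\langle f_a,\psi\rangle=(-2)^m\,m!\;P_a(x-a)\prod_{b\ne a}\bigl(|x-a|^2-|x-b|^2\bigr)^{m_b+1}.$$
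One of the factors on the right is therefore zero, and so $R_a(x)=0$. ∎

**Proof of (a).** By Lemma 1, $S(f)$ is the common zero set of the real and imaginary parts of the $M_j$, so it is algebraic. By Lemma 2 it is not all of $\mathbb R^n$, so some $M_j$ is nonzero. Now $M_0$ is constant and
$$\Delta M_j=2j(2j+n-2)\,M_{j-1}\qquad(j\ge1).$$
Hence the first nonzero $M_j$ is harmonic. Its real or imaginary part is a nonzero real harmonic polynomial $h$ vanishing on $S(f)$. ∎

**Lemma 3.** *If $S(f)$ contains a hyperplane $H$, and $\sigma$ is the reflection in $H$, then $f\circ\sigma=-f$.*

*Proof.* Choose Euclidean coordinates $(x',x_n)$ with $H=\{x_n=0\}$. The finitely supported distribution $g=f+f\circ\sigma$ has moment polynomials $M_j+M_j\circ\sigma$. These are even in $x_n$ and vanish on $H$, so they are divisible by $x_n^2$.

Suppose $g\ne0$. By the proof of (a), applied to $g$, one of these polynomials is nonzero and harmonic. Let $x_n^r\,v(x')$ be its lowest term in $x_n$, so that $r\ge2$ and $v\neq0$. The coefficient of $x_n^{r-2}$ in its Laplacian is $r(r-1)v\ne0$, a contradiction. ∎

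## 3. Proof of (b), (c) and (d)

The centroid of $A$ is $0$, so $L$ is a linear subspace.

Let $S_0$ be the union of the $(n-1)$-dimensional irreducible components of $S(f)$, and let $V$ be the union of the other components. Since $S(f)\ne\mathbb R^n$, we have $\operatorname{codim}V>1$, and every hyperplane contained in $S(f)$ is a component. In particular there are only finitely many such hyperplanes.

Let $\Sigma$ be the union of those hyperplanes in $S_0$ that do not contain $A$. Let $K$ be the union of the remaining components of $S_0$.

**Step 1: the hyperplanes.** Let $\sigma$ be the reflection in a hyperplane $H\subset S_0$. By Lemma 3, $f\circ\sigma=-f$. So $\sigma$ permutes $A$ and fixes its centroid, which means that
$$0\in H.\tag{2}$$

Also $M_j\circ\sigma=-M_j$, so $\sigma$ preserves $S(f)$ and permutes its components. It preserves their dimensions, the property of being a hyperplane, and the property of containing $A$. Hence it preserves $S_0$, $V$, $\widetilde\Sigma$ and $\Sigma$. In particular $\widetilde\Sigma$ and $\Sigma$ are Coxeter systems.

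These reflections generate $W$. So the same sets are $W$-invariant, and $f\circ w=(\det w)f$ for all $w\in W$. This proves (d).

**Step 2: the components of $K$.** Let $X$ be a component of $K$, with equation $q$ of degree $d\ge1$. Either $X$ is not a hyperplane, or it is a hyperplane containing $A$. In neither case is it the bisector of two points of $A$.

Fix $a\in A$. By Lemma 2, the irreducible polynomial $q$ divides $R_a$. It is not proportional to any of the bisector factors, so
$$q(x)\ \text{ divides }\ p_a(x-a).\tag{3}$$
Every factor of a nonzero homogeneous polynomial is homogeneous, as one sees by comparing the terms of highest and lowest degree in a product. Thus $q$ is homogeneous in $x-a$, and Euler's identity gives
$$(x-a)\cdot\nabla q(x)=d\,q(x).\tag{4}$$

Identity (4) holds for every $a\in A$ and is affine in $a$. It therefore holds for every $a\in L$. Taking $a=0$ shows that $q$ is homogeneous. Subtracting that case from (4) gives $a\cdot\nabla q=0$ for all $a\in L$. Therefore
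$$q(a+tx)=t^d\,q(x)\qquad(a\in L,\ t\in\mathbb R,\ x\in\mathbb R^n).\tag{5}$$

So $X$ contains $L+\mathbb Rx$ for every $x\in X$. In particular $X\supset L\supset A$. Since $\dim X=n-1$, we conclude:

- $k=n$ is impossible;
- if $k=n-1$, then $X=L$;
- if $k\le n-2$, then $X\neq L$, and $X$ is the union of the $(k+1)$-planes $L+\mathbb Rx$ with $x\in X\setminus L$.

Thus a nonempty $K$ is $k$-flat with edge $L$, and $k<n$. If $k=n-1$, then $K$ is empty or equals $L$. In that case $\Sigma\cup K=\widetilde\Sigma$, which is a Coxeter system by Step 1.

**Step 3: the cones are harmonic.** By (2) and (5), the equation of every component of $S_0$ is homogeneous. These equations are pairwise non-proportional irreducible polynomials, and each divides the harmonic polynomial $h$ from (a). So the product of any subfamily of them is a homogeneous divisor of $h$.

Hence each of $S_0$, $\Sigma$ and $K$, if nonempty, is a harmonic cone of dimension $n-1$ containing $0$. In particular $0\in\Sigma\cap K$ when both sets are nonempty. This completes the proof of (b) and (c). ∎

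A homogeneous divisor of $h$ divides each homogeneous part of $h$, and these parts are harmonic. So $S_0$ also lies in the zero set of a nonzero *homogeneous* harmonic polynomial.

## 4. Degree bounds

Define $\deg K$ and $\deg S_0$ as the sums of the degrees of the equations of their components.

**Corollary.** *Let $\mu=\min_{a\in A}m_a$ be the smallest order of a source. Then*
$$\deg K\le\mu,\qquad \deg S_0\le\mu+|A|-1 .$$
*In particular, if one of the sources is a multiple of a Dirac mass, then $K=\emptyset$. If one of the sources has order at most $1$, then $S_0$ is a Coxeter system.*

*Proof.* Choose $a$ with $m_a=\mu$. By (3), the product of the equations of the components of $K$ divides $p_a(x-a)$, which has degree $\mu$. By Lemma 2, the corresponding product for $S_0$ divides $R_a$, which has degree $\mu+|A|-1$. If $\mu\le1$, every component of $S_0$ is a hyperplane, so $S_0=\widetilde\Sigma$. ∎

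## 5. The wording of part (c)

Two phrases in [AQ99, Theorem 1(c)] must be read as in our statement. In the examples below we use the converse of Lemma 3: if $f\circ\sigma=-f$, then $M_j\circ\sigma=-M_j$, so the mirror of $\sigma$ lies in $S(f)$.

First, the original says that "$K$ contains $\operatorname{supp}f$ but $\Sigma$ does not". As in the proof outlined there, the condition on $\Sigma$ applies to each of its hyperplanes. It can fail for their union. In $\mathbb R^2$, the distribution
$$f=\partial_2(\delta_{e_1}-\delta_{-e_1})+\partial_1(\delta_{e_2}-\delta_{-e_2})$$
is odd in both coordinates. Here $k=n$, so $K=\emptyset$. Thus $\Sigma=S_0$ contains both axes, and hence contains $\operatorname{supp}f$.

Second, the assertion that $K$ is a hyperplane when $k=n-1$ presupposes $K\ne\emptyset$. For $f=\delta_{e_1}-\delta_{-e_1}$ in $\mathbb R^2$, oddness and Lemma 2 give $S(f)=\{x_1=0\}$. This line does not contain the support, so $K$ is empty.
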